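# Identification and efficient estimation for prospective survival analysis with a nonparametric correlated frailty model

Claude

*Autonomous unpublished manuscript*

*Running Head:* Nonparametric correlated frailty models

## Summary

In the correlated frailty model, the hazard of each of two relatives is multiplied by the sum of a shared and an individual random component. We leave all the component distributions and the baseline hazard unspecified, and prove that the model is identified without covariates and without moment conditions. Under finite follow-up there is one exception, in which the covariates have no effect and the shared component is gamma, Poisson, binomial or negative binomial. Outside this exception we construct root-$n$ consistent, asymptotically normal estimators of the regression coefficients, the cumulative baseline hazard and the joint Laplace transform of the frailties. They come with consistent variance estimators, and they are efficient under a mild support condition. The customary correlated gamma model without covariates falls within the exception. In its neighborhood, the frailty correlation cannot be estimated at any polynomial rate.

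*Key words:* Correlated failure times; Frailty model; Heritability; Identifiability; Quadratic variance function; Semiparametric efficiency.

## 1 Introduction

Frailty models were introduced to separate the hazard faced by an individual from the hazard seen in a heterogeneous population (Vaupel et al., 1979). Data on unrelated individuals are poorly suited to this task. With an unspecified frailty distribution, identification rests on covariates together with a tail condition such as a finite mean (Elbers and Ridder, 1982). The information bound is singular even for a Weibull baseline (Hahn, 1994), and the estimator of Horowitz (1999) converges more slowly than $n^{-1/2}$.

Family data are more informative. If relatives have exactly the same frailty, the model is identified without covariates (Honoré, 1993), and a within-family partial likelihood eliminates the frailty (Holt and Prentice, 1974). Murphy (1995) developed the large-sample theory for a shared gamma frailty. Gorfine, Zucker and Hsu (2006) and Zucker, Gorfine and Hsu (2008), whose work is our starting point, allowed a general parametric family with finite moments. Zeng and Lin (2007) established efficiency of maximum likelihood for a broad class of models with parametric random effects.

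Relatives, however, share only part of their risk. The correlated frailty model of Yashin, Vaupel and Iachine (1995) therefore writes each frailty as a shared component plus an individual one. It is the basis of many twin estimates of the heritability of frailty. Parner (1998) gave its asymptotic theory for gamma components. Identifiability has been shown without covariates for gamma components (Yashin and Iachine, 1999), and for general components with the help of covariates (Iachine and Yashin, 1998). See also Iachine (2004) and Begun and Yashin (2019); we know the 1998 and 2004 reports only at second hand. To our knowledge, two questions have remained open. Does the dependence between relatives identify this model when no distributional form is assumed? If so, is root-$n$ inference possible?

We answer both questions. The answers are positive apart from an explicit exception, which is governed by the quadratic variance families of Morris (1982) and includes the gamma distribution. Section 2 describes the model and the estimator. Section 3 states the results, and Section 4 contains the conditions and proofs.

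## 2 The Proposed Approach

We observe $n$ independent pairs of relatives, and suppress the pair index when possible. Member $j=1,2$ has failure time $T_j^0$, censoring time $C_j$ and covariate vector $Z_j\in\mathbb R^p$. The case $p=0$ is allowed and is counted as $\beta=0$. The observation is $O=(T_1,\delta_1,T_2,\delta_2,Z)$, where $T_j=\min(T_j^0,C_j)$, $\delta_j=1\{T_j^0\le C_j\}$ and $Z=(Z_1,Z_2)$.

Let $Y_0,Y_1,Y_2$ be independent nonnegative variables with unknown laws $G_0,G_1,G_2$. Given these and $Z$, the two failure times are independent, with hazards
$$
W_j\,\lambda(t)\exp(\beta^TZ_j),\qquad W_j=Y_0+Y_j. \tag{1}
$$
The shared frailty model is the case $Y_1=Y_2=0$. In an additive model for larger families, any given pair has this form once the components are collected.

Write $\Lambda(t)=\int_0^t\lambda$, $r_j=\exp(\beta^TZ_j)$, $x_j=r_j\Lambda(t_j)$ and $\Psi_k(x)=-\log \mathrm E e^{-xY_k}$. The joint survival function is
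$$
S(t_1,t_2\mid Z)=\exp\{-\Psi_0(x_1+x_2)-\Psi_1(x_1)-\Psi_2(x_2)\}. \tag{2}
$$
A constant factor can be moved between $\Lambda$ and the frailties. For estimation we fix it by $\Lambda(\tau)=1$, where $\tau$ is the end of follow-up. An additive constant can also be moved between $Y_0$ and $(Y_1,Y_2)$, so we use a parameter that this does not affect:
$$
\theta=(\beta,\lambda,m_1,m_2,v),\qquad m_j=\Psi_0'+\Psi_j',\quad v=-\Psi_0''.
$$
Knowing $(m_1,m_2,v)$ is the same as knowing the law of $(W_1,W_2)$, because
$$
-\log \mathrm E e^{-xW_1-yW_2}=\int_0^x m_1+\int_0^y m_2-\int_0^x\!\!\int_0^y v(a+b)\,db\,da. \tag{3}
$$
The frailty correlation is $\rho=\mathrm{Corr}(W_1,W_2)=v(0)/\{m_1'(0)m_2'(0)\}^{1/2}$.

As in Dabrowska (1988), we describe $S$ by its marginal hazards and by $\partial_1\partial_2\log S$, where $\partial_j=\partial/\partial t_j$. These form the triple $u=u(\theta)$ given by
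$$
u_j=r_j\lambda(t_j)m_j(x_j)\quad(j=1,2),\qquad u_3=r_1r_2\lambda(t_1)\lambda(t_2)\,v(x_1+x_2).
$$
For any triple $g=\{g_1(t_1,Z),g_2(t_2,Z),g_3(t_1,t_2,Z)\}$, put
$$
\mathcal Ig=\int_0^{t_1}g_1+\int_0^{t_2}g_2-\int_0^{t_1}\!\!\int_0^{t_2}g_3,\qquad \mathcal I_jg=\partial_j\mathcal Ig .
$$
Then $S=S_u=e^{-\mathcal Iu}$. With all functions evaluated at $(T_1,T_2,Z)$, the likelihood of one pair is
$$
L_u=e^{-\mathcal Iu}\{(\mathcal I_1u)^{\delta_1}(\mathcal I_2u)^{\delta_2}+\delta_1\delta_2u_3\}.
$$
The derivative of $\log L_u$ in the direction $g$ is
$$
B_ug=-\mathcal Ig+\frac{\delta_1(\mathcal I_2u)^{\delta_2}\,\mathcal I_1g+\delta_2(\mathcal I_1u)^{\delta_1}\,\mathcal I_2g+\delta_1\delta_2g_3}{(\mathcal I_1u)^{\delta_1}(\mathcal I_2u)^{\delta_2}+\delta_1\delta_2u_3}.
$$

A *direction* for $\theta$ is a vector $h=(b,\eta,\mu_1,\mu_2,\nu)$, consisting of $b\in\mathbb R^p$ and four continuous functions, with $\int_0^\tau\eta=0$. Define
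$$
e_j=r_j\Big\{b^TZ_j\,\Lambda(t_j)+\int_0^{t_j}\eta\Big\},\qquad f_j=b^TZ_j+\frac{\eta(t_j)}{\lambda(t_j)}=\frac{de_j}{dx_j}.
$$
The derivative $D_\theta h$ of $u(\theta)$ has components
$$
\begin{aligned}
(D_\theta h)_j&=r_j\lambda(t_j)\{\mu_j+m_jf_j+m_j'e_j\},\\
(D_\theta h)_3&=r_1r_2\lambda(t_1)\lambda(t_2)\{\nu+v\,(f_1+f_2)+v'\,(e_1+e_2)\}.
\end{aligned} \tag{4}
$$
Here $\mu_j,m_j,m_j'$ are evaluated at $x_j$, and $\nu,v,v'$ at $x_1+x_2$. The score for $\theta$ is $A_\theta h=B_{u(\theta)}D_\theta h$.

Let $\mathcal H$ be the Hilbert space of directions with $\eta\in H^1[0,\tau]$ and $\mu_1,\mu_2,\nu\in H^1[0,\infty)$. Its squared norm is $|b|^2$ plus the sum of $\int(f^2+f'^2)$ over the four functions. Let $\Theta_M$ be the set of parameters arising from (1) for which $\Lambda(\tau)=1$, $\lambda'$ is Lipschitz with constant $M$, and
$$
|\beta|\le M,\qquad M^{-1}\le\lambda\le M,\qquad \mathrm EW_j\ge M^{-1},\qquad \mathrm EW_j^4\le M .
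$$

We estimate a linear functional $\chi(\theta)$. This may be a coordinate of $\beta$, a value $\Lambda(t)$, or the quantity (3) at a point for which $\Pr(r_1\ge x,r_2\ge y)>0$ under the true $\beta$. Divide the sample into three parts of equal size up to rounding, with empirical measures $\mathbb P_1,\mathbb P_2,\mathbb P_3$.

1. For each integer $M\le n$ with $\Theta_M$ nonempty, let $\tilde\theta_M$ maximize over $\Theta_M$ the likelihood of half of the first part. Let $\ell_M$ be its log-likelihood on the other half. Take $\tilde\theta=\tilde\theta_{\hat M}$, where $\hat M$ maximizes $\ell_M-Mn^{1/2}$.

2. With $\tilde A=A_{\tilde\theta}$ and $\alpha_n=n^{-3/4}$, let
$$
\hat h=\arg\max_{h\in\mathcal H}\big\{2\chi(h)-\mathbb P_2(\tilde Ah)^2-\alpha_n\|h\|_{\mathcal H}^2\big\}. \tag{5}
$$

3. Compute $\chi(\tilde\theta)+\mathbb P_3\tilde A\hat h$. Average this over the three cyclic orderings of the parts to obtain $\hat\chi$, and average $\chi(\hat h)$ in the same way to obtain $\hat\sigma^2$.

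Problem (5) is a kernel ridge problem and reduces to a finite linear system. The first stage maximizes over unknown frailty laws, as in Heckman and Singer (1984). The split-sample correction follows Schick (1986). Estimating the correction through a penalized quadratic criterion is an idea of Hirshberg and Wager (2021) and Chernozhukov et al. (2022).

## 3 Identifiability and Asymptotic Properties

True values carry the superscript $\circ$, and $P$ denotes the true law of $O$. Call $G_0$ *quadratic* if, up to location and scale, it is gamma, Poisson, binomial or negative binomial. The results turn on the condition
$$
\beta\ne0\quad\text{or}\quad G_0\text{ is not quadratic}. \tag{6}
$$
The numbered assumptions are listed in Section 4.1.

**A. Identifiability.** Let Assumptions 1 and 2 hold and let $\tau\le\infty$. Consider a specification of (2) and an arbitrary competitor, marked by stars. Suppose that $\Lambda$ and $\Lambda^*$ are continuous, strictly increasing and zero at the origin, and that $S=S^*$ on $[0,\tau)^2$ for almost every $Z$.

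(i) Under (6), there is a constant $a>0$ such that
$$
\beta^*=\beta,\qquad\Lambda^*=a\Lambda,\qquad (W_1^*,W_2^*)\overset{d}{=}(W_1,W_2)/a. \tag{7}
$$

(ii) If $\Lambda$ and $\Lambda^*$ both tend to infinity at $\tau$, then (7) holds even when (6) fails.

(iii) Suppose that $\beta=0$, that $\Lambda$ is bounded, and that $G_0$ is any gamma, Poisson, binomial or negative binomial law. Then there are a law $G_1=G_2$ and a competitor for which (7) is false.

**B. Consistency.** Under Assumptions 1–6, the law of $(W_1,W_2)$ fitted in the first stage converges weakly, in probability, to the true law. Moreover,
$$
|\tilde\beta-\beta^\circ|+\|\tilde\lambda-\lambda^\circ\|_2=O_p(n^{-2/5}),\qquad\tilde\rho-\rho^\circ=O_p(n^{-2/15}).
$$

**C. Asymptotic normality and efficiency.** Under Assumptions 1–6, for each functional $\chi$ of Section 2 there is a mean-zero $\psi\in L^2(P)$ such that
$$
n^{1/2}\{\hat\chi-\chi(\theta^\circ)\}=n^{-1/2}\sum_{i=1}^n\psi(O_i)+o_p(1),\qquad \hat\sigma^2\to P\psi^2\ \text{ in probability}.
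$$
In particular, any finite collection of these estimators is jointly asymptotically normal. If the support of each $G_k^\circ$ has a finite limit point, as it does for continuous laws, then $\hat\chi$ attains the semiparametric efficiency bound.

**D. The correlated gamma model.** Let Assumptions 1–5 hold with $\beta^\circ=0$. Let $Y_0,Y_1,Y_2$ be gamma variables with common scale $\varsigma$ and positive shapes $k_0,k_1,k_1$.

(i) If $k_0+k_1$ is an integer, then for every $\gamma\in(\varsigma/(1+\varsigma),1)$ there is a specification of (1) with exactly the same law of the data and with frailty correlation
$$
\rho^\circ\,\frac{\gamma}{1-\gamma+\gamma^2}. \tag{8}
$$

(ii) For any $k_0,k_1$ and any $a>0$, there are parameters $\theta_n\to\theta^\circ$ in a fixed $\Theta_M$ with the following properties. The total variation distance between the laws of the sample under $\theta_n$ and $\theta^\circ$ tends to zero. Yet for each $t\in(0,\tau)$ and all large $n$,
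$$
|\Lambda_n(t)-\Lambda^\circ(t)|\ge n^{-a},\qquad|\rho_n-\rho^\circ|\ge n^{-a}.
$$
Hence no estimator of $\Lambda(t)$ or $\rho$ has a polynomial rate uniformly near $\theta^\circ$.

To illustrate D(i), take exponential frailties, so that $k_0+k_1=1$, and a disease with cumulative incidence $\varsigma/(1+\varsigma)=10\%$. The same twin data are then reproduced exactly with any correlation between $0.11\rho^\circ$ and $\rho^\circ$. The construction uses the same baseline hazard and marginal frailty law for monozygotic and dizygotic pairs. It therefore rescales the heritability $2(\rho_{MZ}-\rho_{DZ})$ by the same factor. By A(i), any covariate with a nonzero effect removes this ambiguity.

The limits in B and C are for a fixed true parameter, and they do not cover the case in which (6) fails. Efficiency refers to data on pairs.

## 4 Technical Conditions and Proofs

### 4.1 Technical Conditions

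1. The pairs are independent and identically distributed and follow (1). The variables $Y_0,Y_1,Y_2,Z$ are mutually independent, and $G_0$ is not a point mass.
2. $Z$ is bounded, and $\mathrm{Var}(Z_1)+\mathrm{Var}(Z_2)$ is nonsingular.
3. Given $Z$, the vector $(C_1,C_2)$ is independent of $(T_1^0,T_2^0)$. Also $C_j\le\tau<\infty$, and $\Pr(C_1=C_2=\tau\mid Z)\ge c_0$ for some $c_0>0$.
4. $\mathrm EW_j^4<\infty$ for $j=1,2$.
5. On $[0,\tau]$, $\lambda^\circ$ is positive and has a Lipschitz derivative.
6. The true parameter satisfies (6).

The censoring times may depend on each other and on the covariates in an otherwise arbitrary way. Assumption 4 is the moment condition of Zucker et al. (2008) for families of size two. By Assumptions 1, 4 and 5, $\theta^\circ$ belongs to some $\Theta_M$.

### 4.2 Technical Preliminaries

For $x>0$, the law proportional to $e^{-xy}dG_0(y)$ has mean $\Psi_0'(x)$ and variance $v(x)$. Thus $v$ is positive and analytic on $(0,\infty)$. It is not constant, since $\int_1^\infty v\le\Psi_0'(1)$.

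Write $v=V(\Psi_0')$, where $V$ is the variance function of this exponential family. Put $w=v'/v$ and $\kappa=w'/v$. Differentiation gives
$$
w=-V'(\Psi_0'),\qquad\kappa=V''(\Psi_0').
$$
Morris (1982) showed that $V$ is a polynomial of degree at most two exactly for affine images of six families. These are the four named above, the normal and the generalized hyperbolic secant. The last two are supported on the whole line. Hence $\kappa$ is constant if and only if $G_0$ is quadratic. Its value is then $2/k$ for a gamma or negative binomial law of shape $k$, zero for a Poisson law, and $-2/N$ for a binomial law with $N$ trials.

**Lemma 1:** Let $f_j$ be locally integrable on $(0,c_j)$, $j=1,2$. Suppose that, in the sense of distributions on $(0,c_1)\times(0,c_2)$,
$$
\partial_x\{v(x+y)f_1(x)\}=\partial_y\{v(x+y)f_2(y)\}. \tag{9}
$$
Then $f_j$ has a version that is analytic on $[0,c_j)$, the origin included. If $G_0$ is not quadratic, or if both $f_j$ are constant, then $f_1$ and $f_2$ equal the same constant.

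**Proof:** Division by $v$ gives
$$
f_1'(x)-f_2'(y)+w(x+y)\{f_1(x)-f_2(y)\}=0. \tag{10}
$$
Integrate in $y$ against a smooth function with integral one and compact support in $(0,c_2)$. This yields an equation $f_1'+a_1f_1=a_2$ whose coefficients are analytic on a neighborhood of $[0,\infty)$. The first assertion follows for $f_1$, and by symmetry for $f_2$.

Now apply $\partial_x\partial_y$ to (10), obtaining $w''(f_1-f_2)+w'(f_1'-f_2')=0$. Eliminate $f_1'-f_2'$ by (10). Since $w''-ww'=v\kappa'$, the result is
$$
\kappa'(x+y)\{f_1(x)-f_2(y)\}=0 .
$$
If $G_0$ is not quadratic, the zeros of $\kappa'$ are isolated. Then $f_1(x)=f_2(y)$ on a dense set, and so everywhere. If both $f_j$ are constant, they are equal by (10), because $w\not\equiv0$. ∎

Equation (9) is Killing's equation for the metric $v(x+y)\,dx\,dy$, whose curvature is proportional to $\kappa$. The lemma reflects the classical fact that a surface with two independent Killing fields has constant curvature. Related functional equations are studied by Járai et al. (2004).

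For the rest of this subsection, fix $M$ with $\theta^\circ\in\Theta_M$. The symbols $\lesssim$ and $\asymp$ hide constants that are uniform over $\Theta_M$.

The derivatives of $\Psi_k$ are, up to sign, cumulants of the tilted law, and tilting by $e^{-xy}$ decreases moments. Therefore $m_1,m_2,v$ and their first two derivatives are uniformly bounded. By Jensen's inequality,
$$
m_j(x)\ge \mathrm E(W_je^{-xW_j})\ge \mathrm EW_j\exp(-x\,\mathrm EW_j^2/\mathrm EW_j),
$$
so $m_j$ is uniformly bounded away from zero on bounded intervals. The frailty laws are tight, and the moment constraints are preserved under weak limits. With the Arzelà–Ascoli theorem, this makes $\Theta_M$ compact under $C^1$ convergence on bounded intervals.

Let $\mathcal U$ be the convex hull of $u(\Theta_M)$. Since $\mathcal I_ju(\theta)\ge r_j\lambda(t_j)m_j(x_1+x_2)$, both $\mathcal I_ju$ and $L_u$ are bounded and bounded away from zero on $\mathcal U$.

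Given $(Z,C_1,C_2)$, assign to $(T_j,\delta_j)$ Lebesgue measure on $[0,C_j]\times\{1\}$ plus a unit mass at $(C_j,0)$. Take the product over $j$ and mix over $(Z,C_1,C_2)$. This defines a finite measure $\Pi$, and $L_{u(\theta)}$ is the $\Pi$-density of $O$ under $\theta$. In particular, the $L^2(P)$ norm $\|\cdot\|_P$ is equivalent to the $L^2(\Pi)$ norm. For triples put
$$
\|g\|^2=\mathrm E\Big\{\int_0^\tau g_1^2+\int_0^\tau g_2^2+\int_0^\tau\!\!\int_0^\tau g_3^2\Big\}.
$$

**Lemma 2:** For $u,\bar u\in\mathcal U$ and bounded triples $g$, we have $\int(B_ug)L_u\,d\Pi=0$, and
$$
\|B_ug\|_P\asymp\|g\|,\qquad \|(B_u-B_{\bar u})g\|_P\lesssim\|u-\bar u\|_\infty\|g\|,\qquad\|u-\bar u\|\lesssim\|L_u-L_{\bar u}\|_P, \tag{11}
$$
$$
|1-L_u/L_{\bar u}-B_u(\bar u-u)|\lesssim\|\bar u-u\|_\infty^2. \tag{12}
$$

**Proof:** The score $B_ug$ is a linear combination of $\mathcal Ig$, $\delta_1\mathcal I_1g$, $\delta_2\mathcal I_2g$ and $\delta_1\delta_2g_3$. Each of these has $L^2(\Pi)$ norm $\lesssim\|g\|$, and the coefficients are bounded and Lipschitz in $u$. This gives the first two upper bounds in (11). Taylor's theorem gives (12).

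For a function $F(t_1,t_2,Z)$, let $F^\sharp=(-\partial_1)^{\delta_1}(-\partial_2)^{\delta_2}F(T_1,T_2,Z)$. Then $L_u=S_u^\sharp$ and $L_uB_ug=-(S_u\mathcal Ig)^\sharp$. The fundamental theorem of calculus gives $\int F^\sharp d\Pi=\mathrm EF(0,0,Z)$, which proves the first assertion.

By Assumption 3, $\int(F^\sharp)^2d\Pi\ge c_0\mathrm E|F|_\tau^2$, where
$$
|F|_a^2=F(a,a)^2+\int_0^\tau\{\partial_1F(t,a)^2+\partial_2F(a,t)^2\}\,dt+\int_0^\tau\!\!\int_0^\tau(\partial_1\partial_2F)^2 .
$$
Again by the fundamental theorem, both $|F|_0^2$ and $|F|_\tau^2$ are equivalent to
$$
\iint\{F^2+(\partial_1F)^2+(\partial_2F)^2+(\partial_1\partial_2F)^2\}.
$$
Multiplication by a bounded function with bounded derivatives $\partial_1,\partial_2,\partial_1\partial_2$ is therefore a bounded operation in these norms. Also $\mathrm E|\mathcal Ig|_0^2=\|g\|^2$. The two remaining inequalities now follow from
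$$
\mathcal Ig=S_u^{-1}(S_u\mathcal Ig),\qquad \mathcal I(\bar u-u)=(S_u-S_{\bar u})\int_0^1\{aS_u+(1-a)S_{\bar u}\}^{-1}da .\qquad∎
$$

For $\theta,\bar\theta\in\Theta_M$, write $\Delta=\bar\theta-\theta$. Let $\|\Delta\|_{(0)}$ be $|\Delta\beta|$ plus the suprema of the absolute values of the four functional components. Let $\|\Delta\|_{(1)}$ also include the suprema for their derivatives. The suprema are over $[0,\tau]$ for $\Delta\lambda$. For the other components they may be taken over any intervals containing the arguments that occur under $\theta$ and $\bar\theta$.

**Lemma 3:** Pointwise, in each component,
$$
|u(\bar\theta)-u(\theta)-D_\theta\Delta|\lesssim\|\Delta\|_{(1)}(|\Delta\beta|+\|\Delta\lambda\|_2)+\|\Delta\|_{(0)}\{|\Delta\lambda(t_1)|+|\Delta\lambda(t_2)|\}.
$$

**Proof:** We treat $u_3=q\,v(x)$, where $q=r_1r_2\lambda(t_1)\lambda(t_2)$ and $x=x_1+x_2$. The same argument applies to $u_1$ and $u_2$.

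Put $d=|\Delta\beta|+\|\Delta\lambda\|_2$ and $d'=d+|\Delta\lambda(t_1)|+|\Delta\lambda(t_2)|$. The increment of $q$ is $O(d')$ and differs from its linear part by $O(d'\|\Delta\|_{(0)})$. The increment of $x$ is $O(d)$ and equals $e_1+e_2+O(d^2)$. Since $v''$ is bounded,
$$
\bar v(\bar x)-v(x)=\Delta v(x)+v'(x)(e_1+e_2)+O(d\|\Delta\|_{(1)}).
$$
The left side is also $O(\|\Delta\|_{(0)})$. Multiplying the two expansions proves the lemma. ∎

Finally, with $r_j$ evaluated at $\beta^\circ$, define
$$
\|h\|_*^2=|b|^2+\|\eta\|_2^2+\mathrm E\Big\{\int_0^{r_1}\mu_1^2+\int_0^{r_2}\mu_2^2+\int_0^{r_1}\!\!\int_0^{r_2}\nu(x+y)^2\,dy\,dx\Big\}.
$$
By the Cauchy–Schwarz inequality, each functional of Section 2 satisfies $|\chi(h)|\lesssim\|h\|_*$. Write $D^\circ=D_{\theta^\circ}$ and $A^\circ=A_{\theta^\circ}$. The central fact behind Claims B and C is that, under Assumptions 1–6, the information is bounded away from zero:
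$$
\|A^\circ h\|_P\asymp\|D^\circ h\|\asymp\|h\|_*\qquad\text{for all directions }h. \tag{13}
$$
We prove this in Section 4.7.

### 4.3 Identifiability

**Proof of Claim A(i):** The function $\Phi_j=\Psi_0+\Psi_j$ is continuous on $[0,\infty)$, and analytic with positive derivative on $(0,\infty)$. So is $\Phi_j^*$, since $S=S^*$ rules out $W_j^*\equiv0$. Equality of the marginal survival functions gives
$$
r_j^*\Lambda^*(t)=\varphi_j\{r_j\Lambda(t)\},\qquad\varphi_j=(\Phi_j^*)^{-1}\circ\Phi_j. \tag{14}
$$
The function $\varphi_j$ does not depend on $Z$, and $\varphi_j(0+)=0$. It is analytic with positive derivative on $(0,r_j\Lambda(\tau-))$.

Fix a value of $Z$ for which $S=S^*$. Equating the mixed derivatives of $\log S$ and $\log S^*$ in the variables $(x,y)=(x_1,x_2)$, we get
$$
v(x+y)=v^*\{\varphi_1(x)+\varphi_2(y)\}\,\varphi_1'(x)\varphi_2'(y). \tag{15}
$$
Hence the functions $f_j=1/\varphi_j'$ satisfy (9), both sides being equal to $(v^*)'\varphi_1'\varphi_2'$. If $G_0$ is not quadratic, Lemma 1 gives $\varphi_1(x)=\varphi_2(x)=ax$ for some $a>0$.

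Suppose instead that $\beta\ne0$. By Assumption 2, one of the $r_j$, say $r_1$, is nondegenerate. Apply (14) at two covariate values for which the ratio of the values of $r_1$ is some $\gamma<1$. We find that $\varphi_1(\gamma x)$ is a constant multiple of $\varphi_1(x)$ for small $x$. So $f_1(\gamma x)$ is a constant multiple of $f_1(x)$.

By Lemma 1, $f_1$ has a power series at zero. The scaling relation forces it to consist of a single term $cx^l$, and integrability of $1/f_1$ at zero forces $l=0$. Thus $\varphi_1$ is linear. By (14), $\Lambda^*$ is proportional to $\Lambda$, and then $\varphi_2$ is linear too. Lemma 1 again gives $\varphi_1(x)=\varphi_2(x)=ax$.

In either case, (14) shows that $r_j^*/r_j$ does not depend on $Z$. Assumption 2 gives $\beta^*=\beta$, and hence $\Lambda^*=a\Lambda$. The Laplace transforms of $a(W_1^*,W_2^*)$ and $(W_1,W_2)$ now agree on an open rectangle, which proves (7). ∎

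**Proof of Claim A(ii):** We may assume that $\beta=0$ and that $G_0$ is quadratic. By (14) and Assumption 2, $\beta^*=0$. Thus $\varphi_1=\varphi_2=\varphi$, and $\varphi$ maps $(0,\infty)$ onto itself.

Apply $\partial_x\partial_y$ to the logarithm of (15), and divide by (15). This gives $\kappa^*\{\varphi(x)+\varphi(y)\}=\kappa(x+y)$. So $G_0^*$ is quadratic, with the same constant $\kappa$.

Let $\Gamma(x)=2\Psi_0(x)-\Psi_0(2x)$. This function is strictly increasing and is unaffected by a shift of $G_0$. Because
$$
\Gamma\{\Lambda(t)\}=\log\frac{S(t,t)}{S(t,0)S(0,t)},
$$
we have $\Gamma=\Gamma^*\circ\varphi$, and hence $\Gamma(\infty)=\Gamma^*(\infty)$.

For a quadratic law, $e^{-\Gamma(\infty)}$ is the mass at the left endpoint of the support, which is zero in the gamma case. This mass and $\kappa$ determine the law up to location and scale. Therefore $\Gamma^*(ax)=\Gamma(x)$ for some $a>0$. It follows that $\varphi(x)=ax$, and (7) follows as before. ∎

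**Proof of Claim A(iii):** We give explicit competitors. Write $\zeta_j=e^{-\Lambda^*(t_j)}$, so that for integer-valued components $S^*$ is a product of generating functions in $\zeta_1\zeta_2$, $\zeta_1$ and $\zeta_2$. In each case the change of time is nonlinear, so (7) fails.

*Gamma and negative binomial.* Absorb the gamma scale into $\Lambda$. For $0<\gamma<1$ substitute
$$
x_j=\frac{\gamma(1-\zeta_j)}{(1-\gamma)(1+\gamma\zeta_j)}. \tag{16}
$$
This maps $\zeta_j\in(0,1]$ onto $x_j\in[0,\gamma/(1-\gamma))$, which covers the range of $\Lambda$ when $\gamma$ is near one. Direct calculation gives
$$
1+x_j=\frac{1-\gamma^2\zeta_j}{(1-\gamma)(1+\gamma\zeta_j)},\qquad 1+x_1+x_2=\frac{(1+\gamma)(1-\gamma^2\zeta_1\zeta_2)}{(1-\gamma)(1+\gamma\zeta_1)(1+\gamma\zeta_2)} .
$$
With $k=k_0+k_1$, it follows that
$$
(1+x_1+x_2)^{-k_0}\prod_{j=1}^2(1+x_j)^{-k_1}=F_0(\zeta_1\zeta_2)\prod_{j=1}^2F_1(\zeta_j)F(\zeta_j), \tag{17}
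$$
where
$$
F_l(\zeta)=\Big(\frac{1-\gamma^2}{1-\gamma^2\zeta}\Big)^{k_l},\qquad F(\zeta)=\Big(\frac{1+\gamma\zeta}{1+\gamma}\Big)^{k}.
$$
The $F_l$ are negative binomial generating functions. Given $k_0$, choose $k_1$ so that $k$ is an integer. Then $F$ is a binomial generating function, and both sides of (17) have the form (2). This handles every gamma law. Read from right to left, it handles every negative binomial law.

*Poisson.* Take $Y_1=Y_2=0$ and $q_j=e^{-\Lambda(t_j)}$, so that $\log S=c(q_1q_2-1)$. Put $q_j=1-\gamma+\gamma\zeta_j$, with $\gamma<1$ close enough to one that $\zeta_j>0$. Then
$$
q_1q_2-1=\gamma^2(\zeta_1\zeta_2-1)+\gamma(1-\gamma)\{(\zeta_1-1)+(\zeta_2-1)\},
$$
which corresponds to three Poisson components.

*Binomial.* Again take $Y_1=Y_2=0$, so that $S\propto(1+c^2q_1q_2)^N$. For small $\gamma>0$, put $c^*=(c-\gamma)/(1+c\gamma)$ and $cq_j=(c^*\zeta_j+\gamma)/(1-\gamma c^*\zeta_j)$. Then
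$$
1+c^2q_1q_2=\frac{(1+\gamma^2)(1+c^{*2}\zeta_1\zeta_2)}{(1-\gamma c^*\zeta_1)(1-\gamma c^*\zeta_2)} .
$$
This corresponds to a binomial shared component and negative binomial individual components. ∎

The last construction is akin to the non-uniqueness of bivariate two-class mixtures in Hall and Zhou (2003).

### 4.4 Consistency

**Proof of Claim B:** Let $M^\circ$ be the least integer with $\theta^\circ\in\Theta_{M^\circ}$. We first take $\tilde\theta=\tilde\theta_{M^\circ}$, and justify this at the end. Put $\varepsilon_n=n^{-2/5}$ and $\Delta=\theta^\circ-\tilde\theta$. Write $\tilde u,\tilde L$ and $u^\circ,L^\circ$ for the values of $u,L_u$ at $\tilde\theta$ and $\theta^\circ$.

The four functions in $\theta$ have uniformly Lipschitz derivatives, and $L_{u(\theta)}$ is Lipschitz in $\theta$ in the supremum norm. The densities are also bounded away from zero. Their Hellinger bracketing entropy at level $\epsilon$ is therefore $O(\epsilon^{-1/2})$. When this entropy is $O(\epsilon^{-a})$ with $a<2$, maximum likelihood has Hellinger rate $n^{-1/(2+a)}$ (van de Geer, 2000, Theorem 7.4). With (11), we obtain
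$$
\|\tilde u-u^\circ\|\lesssim\|\tilde L-L^\circ\|_P=O_p(\varepsilon_n). \tag{18}
$$

By Claim A(i), $\theta^\circ$ is the only zero of the continuous function $\|u(\theta)-u^\circ\|$ on the compact set $\Theta_{M^\circ}$. Hence $\|\Delta\|_{(1)}=o_p(1)$ on every bounded interval. By (3), the fitted frailty law is consistent. Lemma 3 and (13) give
$$
\|\Delta\|_*\lesssim\|D^\circ\Delta\|\le\|\tilde u-u^\circ\|+o_p(1)\|\Delta\|_* ,
$$
and so
$$
\|\Delta\|_*=O_p(\varepsilon_n). \tag{19}
$$

We next derive uniform rates. Let $R_1,R_2,R_3$ be the essential suprema of $r_1$, $r_2$ and $r_1+r_2$ under $\beta^\circ$. We show that, for some fixed $d_0>0$,
$$
\|\Delta\|_{(0)}=O_p(\varepsilon_n^{2/3}),\qquad\|\Delta\|_{(1)}=O_p(\varepsilon_n^{1/3}), \tag{20}
$$
where the suprema for $\Delta m_1,\Delta m_2,\Delta v$ are over $[0,R_l+d_0]$ with $l=1,2,3$ respectively. With probability tending to one, these intervals contain all arguments that occur under $\tilde\theta$.

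Let $f$ have a Lipschitz derivative, let $J$ be an interval of length $\ell$, and let $J'$ be its right half. Comparing $f$ with an affine function shows that
$$
\sup_J|f|\lesssim\ell^{-1/2}\|f\|_{L^2(J')}+\ell^2,\qquad\sup_J|f'|\lesssim\ell^{-1}\sup_J|f|+\ell. \tag{21}
$$
The seminorm $\|\cdot\|_*$ is built from weighted $L^2$ norms. On any fixed interval where the weight is bounded away from zero, (19) and (21) with $\ell=\varepsilon_n^{2/5}$ give the uniform rate $\varepsilon_n^{4/5}$. This covers $\Delta\lambda$ on $[0,\tau]$, $\Delta m_j$ on $[0,a]$ for $a<R_j$, and $\Delta v$ on compact subintervals of $(0,R_3)$.

The weight for $\Delta v$ at $x$ is $\mathrm E\min\{x,r_1,r_2,(r_1+r_2-x)_+\}$, which is at least a constant times $x$ on $[0,a]$ for $a<R_3$. There, $\|\Delta v\|_{L^2(J')}\lesssim\ell^{-1/2}\|\Delta\|_*$. The choice $\ell=\varepsilon_n^{1/3}$ gives the uniform rate $\varepsilon_n^{2/3}$.

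To pass the right endpoints we use analyticity. Each Laplace transform $e^{-\Psi_k}$ is uniformly Lipschitz on the right half-plane and uniformly bounded away from zero on $[0,R_3]$. Hence there is a fixed $\varrho<R_l/4$ such that the relevant component $f$ of $\Delta$ is analytic and uniformly bounded on each closed disc of radius $\varrho$ with center $a\in[R_l/2,R_l]$.

Slit this disc along $[a-\varrho,a]$. The two-constants theorem (Ransford, 1995, Section 4.3) gives
$$
|f(x)|\lesssim\Big(\sup_{[a-\varrho,a]}|f|\Big)^{\omega(x-a)},
$$
where $\omega(x-a)$ is the harmonic measure of the slit seen from $x$. The function $\omega$ does not depend on $a$ and tends to one at zero. Choose $d_0<\varrho/2$ so that $\omega\ge5/6$ on $(0,2d_0]$, and take $a=R_l-d_0$. The rate on $[a,R_l+d_0]$ is then $(\varepsilon_n^{4/5})^{5/6}=\varepsilon_n^{2/3}$.

This proves the first part of (20). The second part follows from (21) with $\ell=\varepsilon_n^{1/3}$. The rates in Claim B follow from (19), (20) and the formula for $\rho$.

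It remains to show that $\Pr(\hat M=M^\circ)\to1$. Let $\ell^\circ$ be the log-likelihood of $\theta^\circ$ on the validation half. Since $\mathrm E\exp(\ell_M-\ell^\circ)\le1$,
$$
\Pr\Big\{\max_{M\le n}(\ell_M-\ell^\circ)>n^{1/2}/2\Big\}\le n\exp(-n^{1/2}/2).
$$
The likelihood ratios on $\Theta_{M^\circ}$ are bounded and bounded away from zero, so (18) gives $\ell_{M^\circ}-\ell^\circ=O_p(n\varepsilon_n^2)=o_p(n^{1/2})$. These two facts exclude $M>M^\circ$.

For each of the finitely many $M<M^\circ$, compactness and Claim A(i) bound the Kullback–Leibler divergence from $\theta^\circ$ to $\Theta_M$ away from zero. Hence $\ell_M-\ell^\circ\le-cn$ for some $c>0$, with probability tending to one. This excludes $M<M^\circ$. ∎

### 4.5 Asymptotic Normality

We prove Claim C in five steps. By (13), the map $A^\circ h\mapsto\chi(h)$ is well defined and bounded. So there is a unique $\psi$ in the $L^2(P)$ closure of $A^\circ\mathcal H$ such that
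$$
\chi(h)=P(\psi\,A^\circ h),\qquad h\in\mathcal H. \tag{22}
$$
By Lemma 2, $P\psi=0$.

**Step I.** Define the quadratic forms
$$
\begin{aligned}
Q^\circ(h)&=P(A^\circ h)^2+\alpha_n\|h\|_{\mathcal H}^2,\\
\tilde Q(h)&=P(\tilde Ah)^2+\alpha_n\|h\|_{\mathcal H}^2,\\
\hat Q(h)&=\mathbb P_2(\tilde Ah)^2+\alpha_n\|h\|_{\mathcal H}^2 .
\end{aligned}
$$
We show that their ratios tend to one in probability, uniformly over $h\ne0$.

Compare (4) at $\tilde\theta$ and at $\theta^\circ$. The coefficients converge uniformly, so changing them contributes $o_p(1)\|h\|_*$ to $\|(D_{\tilde\theta}-D^\circ)h\|$. By (19), the arguments of $\mu_j$ and $\nu$ move by at most some $d=O_p(\varepsilon_n)$. When $|\tilde x-x|\le d$,
$$
|\nu(\tilde x)-\nu(x)|^2\le d\int_{y\ge0,\ |y-x|\le d}\nu'(y)^2\,dy .
$$
The derivative of $x=x_1+x_2$ in $t_1$ is bounded away from zero. The integral of the right side over $(t_1,t_2)$ is therefore $\lesssim d^2\|\nu'\|_2^2$. The same argument applies to $\mu_j$.

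Using (11), (13) and $\varepsilon_n^2=o(\alpha_n)$, we conclude that, uniformly in $h$,
$$
\|(\tilde A-A^\circ)h\|_P\le o_p(1)\|h\|_*+O_p(\varepsilon_n)\|h\|_{\mathcal H}\le o_p(1)\,Q^\circ(h)^{1/2}. \tag{23}
$$
Thus $\tilde Q/Q^\circ\to1$ uniformly.

Now condition on the first part of the sample. The $H^1$ norm controls the supremum norm, so $\tilde Ah(O)=\langle X(O),h\rangle_{\mathcal H}$ with $\|X(O)\|_{\mathcal H}\lesssim1$. Let $\Sigma=P(X\otimes X)$ and $U=(\Sigma+\alpha_n)^{-1/2}X$. Then
$$
\sup_h|\hat Q(h)/\tilde Q(h)-1|=\|(\mathbb P_2-P)(U\otimes U)\|_{\rm op}.
$$
We use Lemma 1 of Oliveira (2010), which is dimension-free and holds in separable Hilbert spaces. For $N$ independent copies of a vector $U$ with $\|U\|\le K$ and $\|\mathrm E\,U\otimes U\|_{\rm op}\le1$, it states that this operator norm exceeds $t$ with probability at most
$$
(2N)^2\exp\{-Nt^2/(16K^2+8K^2t)\}.
$$
Here $N\sim n/3$ and $K^2=O(n^{3/4})$, so $\hat Q/\tilde Q\to1$ uniformly.

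**Step II.** We show that $\tilde A\hat h$ converges to $\psi$. The normal equations for (5) are
$$
\mathbb P_2(\tilde A\hat h\,\tilde Ah)+\alpha_n\langle\hat h,h\rangle_{\mathcal H}=\chi(h),\qquad h\in\mathcal H. \tag{24}
$$
Thus $\hat Q(\hat h)=\chi(\hat h)\le\|\psi\|_P\,Q^\circ(\hat h)^{1/2}$. By Step I, $Q^\circ(\hat h)=O_p(1)$. In particular, $\|\hat h\|_{\mathcal H}=O_p(\alpha_n^{-1/2})$.

By (22),
$$
2\chi(h)-Q^\circ(h)=\|\psi\|_P^2-\|A^\circ h-\psi\|_P^2-\alpha_n\|h\|_{\mathcal H}^2 .
$$
The optimality of $\hat h$ and Step I therefore give, for each fixed $h\in\mathcal H$,
$$
\|A^\circ\hat h-\psi\|_P^2\le\|A^\circ h-\psi\|_P^2+o_p(1).
$$
The first term on the right can be made arbitrarily small. With (22) and (23), we obtain
$$
\|\tilde A\hat h-\psi\|_P=o_p(1),\qquad\chi(\hat h)=P\psi^2+o_p(1). \tag{25}
$$

**Step III.** We bound the bias. Apply Lemma 3 at $\tilde\theta$. By (19) and (20),
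$$
\|u^\circ-\tilde u-D_{\tilde\theta}\Delta\|_\infty=O_p(\varepsilon_n^{4/3}),\qquad\|u^\circ-\tilde u\|_\infty=O_p(\varepsilon_n^{2/3}).
$$
So (12) gives, uniformly in the observation,
$$
1-\tilde L/L^\circ=\tilde A\Delta+O_p(\varepsilon_n^{4/3}). \tag{26}
$$
By (18), it follows that $\|\tilde A\Delta\|_P=O_p(\varepsilon_n)$.

Modify the last three components of $\Delta$ beyond $R_l+d_0$, bringing each linearly to zero over an interval of length one. With probability tending to one, this changes neither $\tilde A\Delta$ nor $\chi(\Delta)$. By (20), we now have $\Delta\in\mathcal H$ and $\|\Delta\|_{\mathcal H}=O_p(\varepsilon_n^{1/3})$.

Lemma 2 gives $P\{(\tilde L/L^\circ)\tilde A\hat h\}=0$. Combining this with (26), and with (24) at $h=\Delta$, we find
$$
P\tilde A\hat h-\chi(\Delta)=-(\mathbb P_2-P)(\tilde A\hat h\,\tilde A\Delta)-\alpha_n\langle\hat h,\Delta\rangle_{\mathcal H}+O_p(\varepsilon_n^{4/3}).
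$$
The vector $X\tilde A\Delta$ is a fixed function of $O$ given the first part of the sample. A second-moment calculation therefore bounds the first term by
$$
\|\hat h\|_{\mathcal H}\,\|(\mathbb P_2-P)(X\tilde A\Delta)\|_{\mathcal H}=O_p(\alpha_n^{-1/2}n^{-1/2}\varepsilon_n)=O_p(n^{-21/40}).
$$
The second term is $O_p(\alpha_n^{1/2}\varepsilon_n^{1/3})=O_p(n^{-61/120})$, and the third is $O_p(n^{-8/15})$. All three are $o_p(n^{-1/2})$.

**Step IV.** We have
$$
\chi(\tilde\theta)+\mathbb P_3\tilde A\hat h-\chi(\theta^\circ)=\mathbb P_3\psi+(\mathbb P_3-P)(\tilde A\hat h-\psi)+\{P\tilde A\hat h-\chi(\Delta)\}.
$$
The middle term is $o_p(n^{-1/2})$, by (25) and Chebyshev's inequality conditional on the first two parts. The last term was handled in Step III. Averaging over the three orderings gives the expansion in Claim C. Consistency of $\hat\sigma^2$ follows from (25).

**Step V.** We prove efficiency. Consider the submodels
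$$
\beta^\circ+ab,\qquad\lambda^\circ+a\eta,\qquad(1+ag_k)\,dG_k^\circ\quad(k=0,1,2),
$$
for $a$ near zero. Here $\eta$ is smooth with integral zero, and $g_k$ is bounded with mean zero. Each submodel has score $A^\circ h$, where
$$
\mu_j=\dot\Psi_0'+\dot\Psi_j',\qquad\nu=-\dot\Psi_0'',\qquad\dot\Psi_k(x)=-e^{\Psi_k(x)}\int g_k(y)e^{-xy}dG_k^\circ(y).
$$

If $g_k$ ranges over all bounded functions, the integrals on the right are dense in $C^2[0,R_3]$. Indeed, let a continuous linear functional annihilate them. Its value at $x\mapsto e^{-xy}$ is an entire function of $y$ that vanishes on the support of $G_k^\circ$. By the support condition it vanishes identically. The functional then annihilates all polynomials, and so is zero.

The value of the integral at $x=0$ is the mean of $g_k$. Centering $g_k$ therefore shows that the attainable $\dot\Psi_k$ are dense among the $C^2$ functions vanishing at zero. Hence the attainable $(\mu_1,\mu_2,\nu)$ approximate any continuous triple uniformly on $[0,R_3]$.

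It follows that $\psi$ lies in the closure of the scores of these submodels. By (22), which extends to all directions by continuity in $\|\cdot\|_*$, it is the efficient influence function. Scores for the law of $(Z,C_1,C_2)$ do not alter this, since $\mathrm E(A^\circ h\mid Z,C_1,C_2)=0$. An estimator that is asymptotically linear with the efficient influence function is regular and efficient (van der Vaart, 1998, Lemma 25.23). ∎

### 4.6 The Correlated Gamma Model

**Proof of Claim D(i):** Apply (16) and (17) with $x_j=\varsigma\Lambda^\circ(t_j)\in[0,\varsigma]$. This is permitted when $\gamma>\varsigma/(1+\varsigma)$. The new shared and individual components have variances
$$
\frac{k_0\gamma^2}{(1-\gamma^2)^2}\qquad\text{and}\qquad\frac{k_1\gamma^2}{(1-\gamma^2)^2}+\frac{k\gamma}{(1+\gamma)^2}.
$$
Since $\rho^\circ=k_0/k$, formula (8) follows. ∎

**Proof of Claim D(ii):** For general $k$, the factor $F_1F$ in (17) need not be a generating function. We replace it by one that is very close to it.

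Fix an integer $J\ge2$ with $J>1/a$. Let $c_1,\dots,c_J$ be the first $J$ derivatives of $y\mapsto\log F(e^y)$ at zero. They are bounded uniformly in $\gamma$.

Let $N$ be a positive integer. For each integer $L\in(N,2N]$, the Vandermonde system
$$
\sum_{i=1}^Ja_{iL}(iL)^j=c_j,\qquad j=1,\dots,J,
$$
has a solution with $|a_{iL}|\le K/N$, where $K$ depends only on $J$ and $k$. Put $d_l=N^{-1}\sum_{(i,L):\,iL=l}a_{iL}$. Then
$$
\sum_ld_l\,l^j=c_j\quad(1\le j\le J),\qquad|d_l|\le KJ/N^2,\qquad d_l=0\ \text{ for }l>2JN .
$$

Fix $N\ge4KJ^2/k_1$, and take $\gamma$ so close to one that $\gamma^{4JN}\ge1/2$. Then $|d_l|\le k_1\gamma^{2l}/l$ for every $l$. With $F^*(\zeta)=\exp\sum_ld_l(\zeta^l-1)$, it follows that
$$
F_1(\zeta)F^*(\zeta)=\exp\sum_{l\ge1}\Big(\frac{k_1\gamma^{2l}}{l}+d_l\Big)(\zeta^l-1)
$$
is a compound Poisson generating function. Replacing $F$ by $F^*$ on the right of (17) therefore gives a specification of (1). Since $c_2$ is preserved, its frailty correlation is still (8).

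Let $s=1-\gamma$ tend to zero. Solving (16) gives
$$
\phi(x):=-\log\zeta=\log\frac{1+sx}{1-sx/\gamma}=s(1+\gamma^{-1})\Big\{x+s^2\Big(\frac{x^2}{2}+\frac{x^3}{3}\Big)+O(s^3)\Big\}.
$$
The expansion is uniform on $[0,\varsigma]$ and may be differentiated. The normalized baseline is $\Lambda^*(t)=\phi\{\varsigma\Lambda^\circ(t)\}/\phi(\varsigma)$, and the normalized frailties are the integer-valued ones multiplied by $\phi(\varsigma)\sim2s\varsigma$. Their cumulants converge to the gamma cumulants. So the parameters stay in a fixed $\Theta_M$ and converge to $\theta^\circ$.

By the expansion of $\phi$, $|\Lambda^*(t)-\Lambda^\circ(t)|$ has exact order $s^2$ for each $t\in(0,\tau)$. By (8), so does $|\rho^*-\rho^\circ|$.

On the other hand, $\log(F^*/F)(e^{-y})$ and its first $J$ derivatives vanish at $y=0$. Its next derivative is bounded near zero, uniformly in $\gamma$. Since $\phi$ and $\phi'$ are $O(s)$, identity (17) shows that the marginal hazards of the two models differ by $O(s^{J+1})$. The component $u_3$ is the same in both. The squared Hellinger distance for one pair is therefore $O(s^{2J+2})$.

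Take $s=n^{-1/(2J)}$. The squared Hellinger distance for the whole sample is then $O(n^{-1/J})$, so the total variation distance tends to zero. The parameter differences have exact order $n^{-1/J}$, which eventually exceeds $n^{-a}$. ∎

### 4.7 Proof of (13)

All quantities here are evaluated at $\theta^\circ$. The first equivalence in (13) is part of Lemma 2, and $\|D^\circ h\|\lesssim\|h\|_*$ is immediate from (4). For the converse it suffices to prove
$$
|b|+\|\eta\|_2\lesssim\|D^\circ h\|,
$$
since (4) and the triangle inequality then bound the rest of $\|h\|_*$.

Suppose that this fails. Then there are directions $h_n$ with $|b_n|+\|\eta_n\|_2=1$ and $\|D^\circ h_n\|\to0$. Pass to a subsequence along which $b_n\to b$, $\eta_n\to\eta$ weakly in $L^2$, and $D^\circ h_n\to0$ in $L^2$ for every $z$ in a set of probability one.

For such a $z$, regard $e_{jn}$ and $f_{jn}=e_{jn}'$ as functions of $x_j\in(0,r_j)$. Then $e_{jn}\to e_j$ uniformly and $f_{jn}\to f_j$ weakly, where $e_j,f_j$ are formed from $(b,\eta)$. By (4),
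$$
\mu_{jn}+(m_je_{jn})'\to0\quad\text{in }L^2(0,r_j), \tag{27}
$$
and, in $L^2$ of the rectangle $(0,r_1)\times(0,r_2)$,
$$
(\nu_n/v)(x+y)+f_{1n}(x)+f_{2n}(y)+w(x+y)\{e_{1n}(x)+e_{2n}(y)\}\to0. \tag{28}
$$

We first show that $(b,\eta)=0$. The operator $\partial_x-\partial_y$ annihilates functions of $x+y$. Applying it to (28) and passing to the limit in distributions, we find that $f_1,f_2$ satisfy (10). So Lemma 1 applies to them.

By (27), $\mu_{jn}$ converges weakly to $-(m_je_j)'$. The functions $\mu_{jn}$ do not depend on $z$, and $e_j(0)=0$. Hence $e_j$ and $f_j$ do not depend on $z$ where their domains overlap. Write
$$
f_j(x)=b^Tz_j+g(x/r_j),\qquad g=(\eta/\lambda)\circ\Lambda^{-1}.
$$
By Lemma 1, $g$ is analytic on $[0,1)$, and it is constant if $G_0$ is not quadratic.

Suppose instead that $\beta\ne0$. Compare two values of $z$ for which the ratio of the values of some $r_j$ is $\gamma<1$. We find that $g(\gamma x)-g(x)$ is constant near zero. All nonconstant terms in the power series of $g$ must then vanish.

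Thus, under Assumption 6, $\eta$ is a multiple of $\lambda$. Since $\int\eta=0$, we get $\eta=0$. Then $f_j=b^Tz_j$ does not depend on $z$, and Assumption 2 gives $b=0$.

We now show that $\eta_n\to0$ in norm. Fix $z$, and let $\mathcal P$ be the orthogonal projection onto functions of $x+y$ in $L^2$ of the rectangle. Since $e_{jn}\to0$ uniformly, (28) gives
$$
(1-\mathcal P)\{f_{1n}(x)+f_{2n}(y)\}\to0 .
$$
Let $J_a=\{x\in(0,r_1):a-x\in(0,r_2)\}$. On the line $x+y=a$, the projection $\mathcal Pf_{1n}$ is the average of $f_{1n}$ over $J_a$. Consequently
$$
\|\mathcal Pf_{1n}\|_2^2=\int_0^{r_1+r_2}\frac1{|J_a|}\Big(\int_{J_a}f_{1n}\Big)^2da .
$$
The integrand tends to zero for each $a$, by weak convergence. It is at most $\int f_{1n}^2$, which is bounded in $n$. Dominated convergence gives $\mathcal Pf_{1n}\to0$, and likewise $\mathcal Pf_{2n}\to0$. It follows that
$$
r_2\int f_{1n}^2+r_1\int f_{2n}^2+2\int f_{1n}\int f_{2n}\to0 .
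$$
The cross term tends to zero by weak convergence, so $f_{1n}\to0$ in $L^2$. As $b_n\to0$, this gives $\|\eta_n\|_2\to0$, contradicting $|b_n|+\|\eta_n\|_2=1$. ∎
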